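# Semiclassical energy transitions of driven chaotic systems: convergence of the compound orbit sum and fluctuations at every resolution

Claude

*Autonomous unpublished manuscript*

## Abstract

The probability density for a driven transition between two coarse-grained energies oscillates about its classical value. The oscillations have been attributed to closed compound orbits, made of one trajectory segment on each energy shell. The existing formulae are formal: they diverge at bifurcations, their convergence is unknown, and they do not reach individual levels. Here the drive is allowed to contain an arbitrarily small random linear canonical transformation. The compound orbit sum is then proved to give the rapidly oscillating part of the transition density for Lorentzian windows of width $\gamma\hbar$, for every $\gamma>0$, without any assumption of hyperbolicity. For analytic Hamiltonians it converges in mean square over the drive, bifurcations included, and the limiting error of a truncation is exactly the weight of the omitted orbits. For ergodic systems the variance of the oscillations is determined for all narrower windows, even below the level spacing, and for almost all pairs of individual eigenstates. It tends to the Porter–Thomas value as all chords are included.

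## 1. Introduction

A system that is driven out of a highly excited level ends in a superposition of many others. If the classical motion is chaotic, there is no formula for the eigenstates, so the transition probabilities are either smoothed over energy or modelled by random matrices. This paper puts the smoothed description on a firm footing and follows its fluctuations down to single levels, where they meet the statistical model.

The smoothed description is due to Ozorio de Almeida. The classical transition density was obtained in [1], here called **I**, from the intersection of two energy shells. The oscillatory terms were added in [2], called **II**. Each belongs to a closed *compound orbit*, which runs along one shell and returns along the other. They are reinforced when a segment lies on a Bohr-quantized periodic orbit, that is, when its centre is on a *scar disk*. A canonically invariant amplitude was found in [3], called **III**, and the theory was adapted to time dependent driving in [4]. All these derivations use formal stationary phase. Rigorous expansions over two-segment orbits, for bounded times, occur in the related problem of restricting eigenfunctions to a submanifold [5].

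Three difficulties remain. First, the amplitude is infinite wherever compound orbits bifurcate. Chaos does not prevent this, because the product of two hyperbolic maps need not be hyperbolic. Long time methods that rest on the Anosov property, such as [6], therefore do not carry over. Second, a Lorentzian window of width $\epsilon$ damps an orbit only by $e^{-\epsilon(|t|+|t'|)/\hbar}$, which need not offset the proliferation of orbits. Third, the limit $\epsilon\to0$ was left as an open problem in **II**.

We treat all three by regarding the transition density as a function of the drive. An arbitrary given drive is followed by an affine symplectic map, whose parameters have a smooth distribution of arbitrarily small support. Such maps can move the two tips of a chord independently. Averaging over them yields a formula for the mean square of the oscillations that holds for *arbitrary* states, so that no Ehrenfest time enters. There are three consequences.

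1. For windows with a smooth time cutoff and nondegenerate periodic orbits, the full compound orbit formula holds to all orders in $\hbar$ for almost every drive.
2. For every $\epsilon/\hbar>0$, the infinite orbit sum gives the oscillatory part of the density, with an exact expression for the limiting truncation error.
3. For ergodic systems, the variance of the oscillatory part is universal for every $\epsilon=o(\hbar)$ and for almost all individual eigenstates.

The first is a rigorous version of the formula of **II** and **III**. The second and third are the main results. They concern averages over the drive, and the part of the density carried by chords longer than a fixed, arbitrarily small length.

Several ingredients have earlier sources. The diagonal approximation and its sum rule go back to Hannay and Ozorio de Almeida [7] and Berry [8]. They were compared heuristically with the Porter–Thomas law [9] for strength functions in [10]. Averaging over a finite dimensional family of deformations was used for pointwise moments of eigenfunctions in [11, 12]. The representation of operators in double phase space is taken from [13]. Our basic bound is a form of Calderón's admissibility argument for wavelets [14].

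The following section defines the family of drives, and section 3 derives the mean square formula. Section 4 deals with the classical geometry of compound orbits. The first two results are proved in section 5 and the third in section 6. Section 7 assembles the resulting picture.

## 2. Energy transitions driven by a family of unitary operators

Let $N\ge2$ and $x=(p,q)\in\mathbb R^{2N}$, with $x\wedge x'=p\cdot q'-q\cdot p'$. Consider two Hamiltonians $\hat H$ and $\hat H'$. Their real Weyl symbols have expansions in powers of $\hbar$ of the form $H+O(\hbar^2)$ and $H'+O(\hbar^2)$. Each belongs to a standard symbol class and is elliptic and confining: it is comparable at infinity to an order function that grows at least like a power of $|x|$ [15]. An example is $p^2/2+V(q)$, where $V$ is a polynomial with a positive definite leading part.

The situation of **II** is $\hat H'=\hat U_0\hat H\hat U_0^\dagger$, where $\hat U_0$ is the given drive. By Egorov's theorem it is covered whenever the driving Hamiltonian, which may depend on time, has bounded derivatives of order two and higher.

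Fix regular energies $E,E'$, with shells $\Sigma,\Sigma'$ and flows $\phi_t,\phi'_t$. The Liouville measures are $d\lambda=\delta(H-E)\,dx$ and $d\lambda'=\delta(H'-E')\,dx$, with total masses $\Omega,\Omega'$. We assume throughout that the periodic points have measure zero on each shell, as they do for an ergodic flow.

The drive is completed by an element of the affine symplectic group $G$,

$$g(x)=Lx+v,\qquad L\in Sp(2N,\mathbb R),\quad v\in\mathbb R^{2N}. \tag{2.1}$$

This group contains the translations and reflections of **I** and **II**. Its unitary operators $\hat U_g$ transport Weyl symbols exactly, so the driven Hamiltonian is $H'_g=H'\circ g^{-1}$. Averages are written $\mathbb E\,\varphi=\int\varphi\,w\,dg$, where $dg=dL\,dv$ is Haar measure and $w$ is any fixed smooth probability density of compact support.

An energy window is specified by a real even function $F(t)$ with $\|F\|_*^2=\int(1+t^2)F^2\,dt<\infty$. The corresponding spectral operator is

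$$\hat A=\chi(\hat H)\int\frac{dt}{2\pi\hbar}\,F(t)\,e^{it(E-\hat H)/\hbar}=\frac{\chi(\hat H)}{\hbar}\,f\!\left(\frac{\hat H-E}{\hbar}\right). \tag{2.2}$$

The smooth cutoff $\chi$ equals one near $E$ and is supported in a compact interval of regular values. It only removes the distant tails of the window. The Lorentzian $\delta_\epsilon$ of **II** is obtained for $F=e^{-\gamma|t|}$, with $\gamma=\epsilon/\hbar$. Define $\hat B$ in the same way from $\hat H'$, $E'$ and a second window $F'$. The transition density is

$$P(g)={\rm tr}\;\hat A\,\hat U_g\hat B\,\hat U_g^\dagger . \tag{2.3}$$

We use the following standard facts [15–19].

**(a)** The operator $\chi(\hat H)$ is pseudodifferential. Its principal symbol is $\chi(H)$, and its full symbol is $O(\hbar^\infty)$ in the Schwartz sense outside a compact set. For $a\in C_c^\infty$ and bounded $t$, the operator $\hat a(t)=e^{it\hat H/\hbar}\hat a\,e^{-it\hat H/\hbar}$ has principal symbol $a\circ\phi_t$.

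**(b)** For bounded times and energies, the kernel of $e^{-it\hat H/\hbar}$ is a WKB (Lagrangian) state on the graph of $\phi_t$. It has amplitude $(2\pi\hbar)^{-N/2}|dx|^{1/2}$, phase $\hbar^{-1}\int(p\cdot dq-H\,dt)$ and a Maslov factor.

**(c)** Any interval of length $\hbar$ in the support of $\chi$ contains $O(\hbar^{1-N})$ levels. Put $e_k=(E_k-E)/\hbar$. Since periodic points have measure zero, for every bounded interval $I$ and every observable $\hat c$,

$$\sum_{e_k\in I}\langle k|\hat c|k\rangle=\frac{\hbar}{(2\pi\hbar)^N}\left[\,|I|\int c\,d\lambda+o(1)\right]. \tag{2.4}$$

Approximation by step functions extends (2.4) to continuous weights that decay like $e_k^{-2}$.

Let $\|\cdot\|$ denote the Hilbert–Schmidt norm. The bound on the number of levels and Sobolev's inequality give

$$\|\hat A\|^2\le C\hbar^{-N-1}\sum_n\sup_{[n,n+1]}f^2\le C\hbar^{-N-1}\|F\|_*^2 . \tag{2.5}$$

To separate the oscillations from the background, we pass from the Weyl symbol $A(x)$ to the chord function

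$$\tilde A(\xi)=(2\pi\hbar)^{-N}\int A(x)\,e^{ix\wedge\xi/\hbar}dx,\qquad \int|\tilde A|^2d\xi=(2\pi\hbar)^N\|\hat A\|^2 .$$

Here $\xi$ is the full chord, twice the half chord of **II**. With $D_L(\xi)=\tilde A(\xi)\overline{\tilde B(L^{-1}\xi)}$, define

$$P^\theta(g)=(2\pi\hbar)^{-N}\int\theta(\xi)\,D_L(\xi)\,e^{-iv\wedge\xi/\hbar}\,d\xi . \tag{2.6}$$

For $\theta=1$ this is exactly $P(g)$. We call $\theta$ a *filter* if it is smooth, real and even, vanishes for $|\xi|\le r$ with some $r>0$, and is constant for large $|\xi|$. When that constant is one, $P^\theta$ is $P$ minus a local average of $P$ over translations of order $\hbar$. This is what we mean by the oscillatory part. It does not contain the classical term, whose chords have zero length.

## 3. The mean square transition density in double phase space

Describe a pair of points $X=(x_+,x_-)$ by its centre $x$ and its chord $\xi=x_+-x_-$. Likewise, $Z=(z_+,z_-)$ has centre $z$ and chord $\zeta$. The probability density for the drive to take $Z$ to $X$ is

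$$K(X,Z)=\mathbb E\,\delta(X-gZ)=\int dL\;w(L,x-Lz)\,\delta(\xi-L\zeta). \tag{3.1}$$

The symplectic group is transitive on nonzero vectors, so $L\mapsto L\zeta$ is a submersion and $K$ is smooth for nonzero chords. It is supported where $|\xi|$ and $|\zeta|$ are comparable, and it is homogeneous of degree $-2N$ in $(\xi,\zeta)$. Hence $K\le C|\xi|^{-2N}$, and all derivatives of $\theta^2K$ grow at most polynomially.

Let $\hat A,\hat B$ be any Hermitian operators with Schwartz symbols. The same submersion shows that, when $L$ ranges over a compact set,

$$\int|\tilde B(L^{-1}\xi)|^2dL\le C|\xi|^{-2N}\int|\tilde B|^2 .$$

It follows that

$$\int dL\int_{|\xi|\ge r/2}|D_L|^2d\xi\le C\hbar^{2N}\|\hat A\|^2\|\hat B\|^2,\qquad \mathbb E\,(P^\theta)^2\le C\hbar^{2N}\|\hat A\|^2\|\hat B\|^2 . \tag{3.2}$$

The second inequality comes from the first by Plancherel's theorem in $v$. The constants do not depend on the operators.

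The bound can be refined to an asymptotic equality. Define the double Wigner function $\mathcal W_A$ by

$$\tilde A(\xi+\tfrac\eta2)\,\overline{\tilde A(\xi-\tfrac\eta2)}=(2\pi\hbar)^N\int\mathcal W_A(x,\xi)\,e^{ix\wedge\eta/\hbar}dx . \tag{3.3}$$

The passage from the kernel $\langle q_+|\hat A|q_-\rangle$ to $\tilde A$ is a metaplectic transformation in double phase space [13]. Therefore $\mathcal W_A$ is the ordinary Wigner function of that kernel, with the sign of $p_-$ reversed. In other words,

$$\int a(x_+)\,b(x_-)\,\mathcal W_A\,dX={\rm tr}\;\hat A\hat a\hat A\hat b . \tag{3.4}$$

With $\check w(L,k)=\int w(L,v)e^{-iv\wedge k}dv$, squaring (2.6) gives exactly

$$\mathbb E\,(P^\theta)^2=\int\frac{dL\,d\xi\,d\eta}{(2\pi\hbar)^{2N}}\;\check w(L,\tfrac\eta\hbar)\,\theta(\xi+\tfrac\eta2)\,\theta(\xi-\tfrac\eta2)\,D_L(\xi+\tfrac\eta2)\,\overline{D_L(\xi-\tfrac\eta2)} . \tag{3.5}$$

Replace the product of filters by $\theta(\xi)^2$. The error has two parts.

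- For $|\eta|\le r/2$, the change in the filters is $O(|\eta|^2)$, and it vanishes unless $|\xi\pm\eta/2|\ge r/2$. The Cauchy–Schwarz inequality and (3.2) bound the integral over $(L,\xi)$. The remaining integral is $\hbar^{-2N}\int|\eta|^2\sup_L|\check w(L,\eta/\hbar)|\,d\eta=O(\hbar^2)$.
- For $|\eta|>r/2$, we have $\check w=O(\hbar^\infty)$. The integral over $(\xi,\eta)$ of the modulus of the last two factors is at most $(\int|D_L|)^2\le(2\pi\hbar)^{2N}\|\hat A\|^2\|\hat B\|^2$.

Now insert (3.3) for both operators. The integral over $\eta$ gives $(2\pi\hbar)^{2N}w(L,x-Lz)$, and the integral over $L$ then produces (3.1). Thus

$$\mathbb E\,(P^\theta)^2=(2\pi\hbar)^{2N}\left[\int\theta(\xi)^2K(X,Z)\,\mathcal W_A(X)\,\mathcal W_B(Z)\,dX\,dZ+O(\hbar^2)\,\|\hat A\|^2\|\hat B\|^2\right], \tag{3.6}$$

uniformly in both operators. However fine the structure of $\mathcal W_A$ and $\mathcal W_B$, they are only tested against a fixed smooth function.

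Suppose now that $\hat A$ is a real combination of eigenprojectors with energies in the support of $\chi$. Suppose also that, for some normalization $n=n(\hbar)$ and all $a,b\in C_c^\infty$,

$$\|\hat A\|^2=O(n),\qquad n^{-1}\,{\rm tr}\;\hat A\hat a\hat A\hat b\;\to\;\int a(x_+)b(x_-)\,d\nu . \tag{3.7}$$

Let $\hat B$ satisfy the same conditions with $n'$ and $\nu'$. By (a), $\mathcal W_A$ is a sum of polynomially many products of cross Wigner functions, each of which is negligible outside a fixed ball. The same holds for $\mathcal W_B$, so $\theta^2K$ may be cut off to compact support.

Its Fourier series then expresses it as a rapidly convergent sum of products $a(x_+)b(x_-)a'(z_+)b'(z_-)$. The operator norms of the factors grow only polynomially with the Fourier index. Hence (3.4) and dominated convergence give

$$\frac{\mathbb E\,(P^\theta)^2}{(2\pi\hbar)^{2N}\,n\,n'}\;\to\;\int\theta^2K\,d\nu\,d\nu' . \tag{3.8}$$

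The argument is unchanged if $\hat A$ and $\hat B$ depend on independent parameters, over which (3.7) and (3.8) are averaged.

It remains to find $\nu$ for the window (2.2). Take first $F\in C_c^\infty$, and write the second factor $\hat A$ as a time integral:

$${\rm tr}\;\hat A\hat a\hat A\hat b=\int\frac{dt}{2\pi\hbar^2}\,F(t)\sum_k\chi(E_k)\,f(e_k)\,e^{-ite_k}\,\langle k|\hat a(t)\chi(\hat H)\hat b|k\rangle .$$

Since $\int f(e)e^{-ite}de=F(t)$, facts (a) and (c) give (3.7) with

$$n=(2\pi\hbar)^{-N-1},\qquad\int a(x_+)b(x_-)\,d\nu=\int dt\,F(t)^2\int d\lambda(x_-)\;a(\phi_tx_-)\,b(x_-). \tag{3.9}$$

By (2.5), this extends by density to every $F$ with $\|F\|_*<\infty$.

## 4. Compound orbits, their bifurcations and scar disks

Label a pair of trajectory segments by $u=(t,x_-,t',z_+)\in\mathbb R\times\Sigma\times\mathbb R\times\Sigma'$, with measure $du=dt\,d\lambda\,dt'\,d\lambda'$. Their other tips are $x_+=\phi_tx_-$ and $z_-=\phi'_{t'}z_+$. The pair forms a compound orbit for the drive $g$ if

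$$X(u)=gZ(u). \tag{4.1}$$

The orbit then goes from $x_-$ to $x_+$ under $H$ and returns under $H'_g$. Its action is $S=\oint p\cdot dq$.

Equation (4.1) consists of $4N$ conditions on $4N$ unknowns. Let $\Delta$ be the modulus of the Jacobian of $u\mapsto X-gZ$, relative to $du$. The orbit is *nondegenerate* if $\Delta\neq0$.

Eliminating $z_+$ leaves three conditions on $(x_-,t,t')$: that $H(x_-)=E$, that $H'_g(x_+)=E'$, and that the orbit closes. Where the Poisson brackets below are nonzero, use $H$, $H'_g$ and coordinates on the section $\Sigma\cap g\Sigma'$. Arrival on $g\Sigma'$ then fixes $t$, return to $\Sigma$ fixes $t'$, and a fixed point equation on the section remains. The Jacobian matrix is block triangular, so

$$\Delta=\big|\{H,H'_g\}(x_+)\;\{H,H'_g\}(x_-)\;\det(I-\mathbf m)\big|, \tag{4.2}$$

where $\mathbf m$ is the linearized return map of the section. Eliminating $x_-$ first gives instead $\Delta=|\det(I-\mathbf M)\,\det\partial(E,E')/\partial(t,t')|$, provided that the full stability matrix $\mathbf M$ has no unit eigenvalue. This is the combination found in **III**.

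Let $\mathcal M$ be the set of all solutions $(g,u)$ of (4.1) with $\xi\ne0$. Since $g\mapsto gZ$ is a submersion, $\mathcal M$ is a manifold of the same dimension as $G$. It carries the smooth positive measure $dm=\delta(X-gZ)\,dg\,du$. The projection $\Pi:\mathcal M\to G$ is critical exactly where $\Delta=0$. Integrating first over $g$, or first over $u$, gives

$$\int_{\mathcal M}w\,\varphi(u)\,dm=\int K\varphi\,du,\qquad\int_{\Delta\ne0}w\,\varphi\,dm=\mathbb E\sum_j\frac{\varphi_j}{\Delta_j}, \tag{4.3}$$

where $j$ runs over the compound orbits of $g$. By Sard's theorem, all orbits with $\xi\neq0$ are nondegenerate for almost every drive.

Next consider how the action depends on the drive. Let $g$ vary along the flow of a polynomial $\Lambda$ of degree at most two, with parameter $s$. Then $\partial_sH'_g$ equals $d\Lambda/dt'$ along the returning segment. The functional $\oint p\cdot dq-\int(H-E)\,dt-\int(H'_g-E')\,dt'$ is stationary at a compound orbit. Therefore, along any curve in $\mathcal M$,

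$$\frac{dS}{ds}=\Lambda(x_+)-\Lambda(x_-)\equiv\alpha(\Lambda). \tag{4.4}$$

The covector $\alpha$ is equivalent to the pair $\xi$ and $Q=\xi x^T+x\xi^T$. For $\xi\ne0$ it determines the centre, because

$$x=\frac{Q\xi}{|\xi|^2}-\frac{\xi\cdot Q\xi}{2|\xi|^4}\,\xi . \tag{4.5}$$

Two orbits whose actions have the same gradient thus have the same tips. If they are distinct, they differ by complete windings of a periodic orbit. *The only stationary interference between different compound orbits is that on the scar disks.*

Periodic points have measure zero, so these orbits form a null subset of $\mathcal M$, whose image under $\Pi$ is also null. Hence two distinct branches of orbits satisfy $d(S_j-S_{j'})\neq0$ for almost every $g$. The Riemann–Lebesgue lemma then gives

$$\int\varphi(g)\,e^{i(S_j-S_{j'})/\hbar}dg\to0 \tag{4.6}$$

for every integrable $\varphi$.

Finally, Sard's theorem shows that the bifurcations project onto a null set, but not that they are null in $\mathcal M$. We claim that

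$$m(\Delta=0)=0\quad\text{if $H$ and $H'$ are real analytic.} \tag{4.7}$$

Otherwise, by analyticity, $\Delta$ would vanish on an open set. On a smaller open set, $\Pi$ would have constant corank $k\ge1$, connected fibres of dimension $k$, and a submanifold $Y$ as its image. By (4.4), $S$ is constant on each fibre and so defines a function on $Y$. The restriction of $\alpha$ to the tangent space of $Y$ is the differential of this function.

On one fibre, therefore, $\alpha$ takes its values in an affine space of dimension $k$. By (4.5), $\alpha$ is an immersion of the fibre, so its image contains a straight segment. Along that segment, $\xi(s)$ and $Q(s)$ are affine in $s$, and they are not both constant.

If $\xi(s)$ is not constant, (4.5) continues $x_\pm(s)$ analytically along a half line on which $|\xi|\to\infty$. If $\xi$ is constant, (4.5) makes $x(s)$ affine and nonconstant. In both cases the identity $H(x_\pm(s))=E$ persists by analyticity along an unbounded curve. This contradicts the compactness of $\Sigma$ and proves (4.7).

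## 5. Stationary phase evaluation and convergence of the orbit sum

Take first $F,F'\in C_c^\infty$. In (2.2), time is one more integration variable in the WKB form (b). The phase remains nondegenerate, because $dH\ne0$ on $\Sigma$. The kernel of $\hat A$ is thus a WKB state on the immersed Lagrangian manifold $(t,x_-)\mapsto X$. Its phase is $\hbar^{-1}\int p\cdot dq$ and its amplitude is

$$(2\pi\hbar)^{-(N+1)/2}F(t)\,|dt\,d\lambda|^{1/2},$$

in agreement with (3.9). The density $P$ is the overlap of two such states. Up to $O(\hbar^\infty)$, it comes from the intersections (4.1) of their manifolds.

Near a nondegenerate orbit, a linear canonical change of representation turns both manifolds into graphs. The states take the form $(2\pi\hbar)^{-(N+1)/2}\beta_i(y)e^{i\psi_i(y)/\hbar}$, with $y\in\mathbb R^{2N}$, where $|\beta_1|^2dy=F^2dt\,d\lambda$ and $|\beta_2|^2dy=F'^2dt'\,d\lambda'$. Stationary phase in $y$ gives a full expansion, whose leading modulus is

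$$(2\pi\hbar)^{-1}\,|\beta_1\beta_2|\;|\det\partial_y^2(\psi_1-\psi_2)|^{-1/2}.$$

In these coordinates, $X-gZ=(y_1-y_2,\nabla\psi_1(y_1)-\nabla\psi_2(y_2))$, and its Jacobian is the same determinant. Changing variables from $(y_1,y_2)$ to $u$ shows that the modulus is $(2\pi\hbar)^{-1}|FF'|\Delta^{-1/2}$. The phase is $S/\hbar+\pi\sigma/4$, with a locally constant integer $\sigma$.

Near $t=t'=0$ we use the Weyl propagator, whose phase is $-tH+O(t^3)$ and whose leading amplitude at $t=0$ is one [20]. If the shells are transverse, $H$ and $H'_g$ can serve as coordinates. The total phase

$$t(E-H)+t'(E'-H'_g)+O(|t|^3+|t'|^3)$$

has a nondegenerate stationary point in $(t,t',H,H'_g)$, with unit determinant, zero signature and zero value. What remains is an integral over the section. Its measure and total mass are

$$d\mu_g=\delta(H-E)\,\delta(H'_g-E')\,dx,\qquad|\mu_g|=\int d\mu_g . \tag{5.1}$$

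The other orbits with $\xi=0$ involve periodic orbits. If all periodic orbits and their repetitions are nondegenerate, there are countably many of them. For almost every translation $v$, each is transverse to the other shell and misses the periodic orbits of that shell, since $2<2N$. One of the two times then vanishes, and (4.2) gives $\Delta\ne0$. The shells themselves are transverse for almost every $v$, again by Sard's theorem. Altogether we have proved the following.

**Result 1.** *Let $F,F'\in C_c^\infty$, and let the periodic orbits on both shells be nondegenerate. For almost every $g$ there is a complete asymptotic expansion*

$$P(g)\sim\frac{F(0)F'(0)|\mu_g|+\sum_{l\ge1}c_l\hbar^l}{(2\pi\hbar)^N}+\frac1{2\pi\hbar}\sum_j\frac{e^{iS_j/\hbar+i\pi\sigma_j/4}}{\sqrt{\Delta_j}}\Big[F(t_j)F'(t'_j)+\sum_{l\ge1}c_{jl}\hbar^l\Big], \tag{5.2}$$

*where $j$ runs over the finitely many compound orbits with $(t_j,t_j')\ne(0,0)$ in the support of the windows.*

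The leading orbit terms are those of **III**, except that the overall factor $2^N$ given there is absent. That factor is also absent from the exact trace $1/(2i\sin\frac{\omega t}2)$ of an oscillator.

The filter acts on the first WKB state as a pseudodifferential operator, multiplying its amplitude by $\theta(\xi)$. It removes all intersections with $\xi=0$, so the hypothesis on periodic orbits is no longer needed. Define

$$\mathcal A_j=\theta(\xi_j)\,F(t_j)\,F'(t'_j)\,\Delta_j^{-1/2}\,e^{iS_j/\hbar+i\pi\sigma_j/4}.$$

For $F,F'\in C_c^\infty$ we then have

$$2\pi\hbar\,P^\theta=\sum_j\mathcal A_j+O(\hbar). \tag{5.3}$$

This is locally uniform on the set of drives whose orbits with $|\xi|\ge r$ in the support of the windows are all nondegenerate. That set is open by compactness, and it has full measure.

We now admit arbitrary windows with $\|F\|_*,\|F'\|_*<\infty$. Let $\mathcal M_T$ consist of the orbits with $|t|,|t'|\le T$ and $\Delta\ge1/T$, and put

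$$Q_T(g)=\sum_{j\in\mathcal M_T}\mathcal A_j,\qquad\varrho=\theta(\xi)^2F(t)^2F'(t')^2 .$$

The mean square of $2\pi\hbar P^\theta-Q_T$ has three terms.

The first is supplied by (3.8), (3.9) and (4.3), without any use of stationary phase:

$$\mathbb E\,(2\pi\hbar P^\theta)^2\to\int_{\mathcal M}w\varrho\,dm\;\le\;C\int F^2dt\int F'^2dt'<\infty . \tag{5.4}$$

For the second, note that the part of $\mathcal M_T$ with $|\xi|\ge r$ is compact over the support of $w$. It is covered by finitely many sheets on which $\Pi$ is a diffeomorphism. The number of terms in $Q_T$ is therefore bounded, and (4.6) and (4.3) give

$$\mathbb E\,|Q_T|^2\to\mathbb E\sum_{j\in\mathcal M_T}|\mathcal A_j|^2=\int_{\mathcal M_T}w\varrho\,dm . \tag{5.5}$$

The cross term has the same limit,

$$\mathbb E\,(2\pi\hbar P^\theta\,\overline{Q_T})\to\int_{\mathcal M_T}w\varrho\,dm . \tag{5.6}$$

To see this for $F,F'\in C_c^\infty$, choose a compact set of drives, of probability at least $1-\delta$, on which (5.3) is uniform. On that set, (4.6) leaves only the diagonal terms. The other drives contribute $O(\delta^{1/2})$, because $Q_T$ is bounded and $2\pi\hbar P^\theta$ is bounded in mean square. Now let $\delta\to0$.

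To pass to general windows, observe that $2\pi\hbar P^\theta$ and $Q_T$ are bilinear in $(F,F')$. Both have root mean square at most $C_T\|F\|_*\|F'\|_*$, uniformly in $\hbar$. For the former this follows from (3.2) and (2.5). For the latter it follows from (4.3) and the bounded number of terms. So (5.6) extends by density.

Combining (5.4)–(5.6) gives the first main result.

**Result 2.** *For every filter, every weight $w$ and all windows with $\|F\|_*,\|F'\|_*<\infty$,*

$$\lim_{\hbar\to0}\mathbb E\,\big|2\pi\hbar\,P^\theta-Q_T\big|^2=\int_{\mathcal M\setminus\mathcal M_T}w\varrho\,dm\equiv R_T . \tag{5.7}$$

*If $H$ and $H'$ are analytic, then $R_T=\mathbb E\sum_{j\notin\mathcal M_T}|\mathcal A_j|^2$, and this tends to zero as $T\to\infty$. If they are only smooth, $2\pi\hbar P^\theta-Q_T$ still tends to zero in probability, when $\hbar\to0$ and then $T\to\infty$.*

The analytic case follows from (4.7), (4.3) and the finiteness of (5.4). In the smooth case, $R_T$ decreases to the weight of the degenerate orbits, which lie over a null set of drives. Given $\delta>0$, we can therefore choose a smooth $w_1$ with $0\le w_1\le w$, such that $\int(w-w_1)\,dg<\delta$ and $\int_{\Delta=0}w_1\varrho\,dm<\delta^3$. Apply (5.7) with $w_1$, whose normalization is irrelevant. Chebyshev's inequality then bounds the limiting probability of an error larger than $\delta$ by $2\delta$.

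For two Lorentzian windows, the first identity in (4.3) shows that the orbits with a time longer than $T$ contribute at most $C\gamma^{-2}e^{-2\gamma T}$ to $R_T$. This holds for every $\gamma>0$, with no threshold set by an entropy or a Lyapunov exponent. Even the damping $F=(1+|t|)^{-2}$ is enough for convergence.

## 6. Narrow windows and individual chaotic eigenstates

Assume now that both flows are ergodic, and write $\bar a=\Omega^{-1}\int a\,d\lambda$. The limit measures in (3.7) will turn out to be products of microcanonical measures. We therefore need the classical quantity

$$V[\vartheta]=\int\vartheta(\xi)\,K\;d\lambda(x_+)\,d\lambda(x_-)\,d\lambda'(z_+)\,d\lambda'(z_-)=\mathbb E\iint\vartheta(x_+-x_-)\,d\mu_g(x_+)\,d\mu_g(x_-). \tag{6.1}$$

The second form follows from the coarea formula, as in (4.3), once tangencies of the shells at $x_\pm$ are known to have no weight. For almost every $Z$, the velocities at $z_\pm$ are not parallel to $\zeta$. The matrices with $L\zeta=\xi$ then spread each velocity over an open subset of a hyperplane. Only a null set of them makes it parallel to the velocity at $x_\pm$, as required.

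On either shell, the pairs of points with a chord shorter than $s$ have measure $O(s^{2N-1})$. Since $K\le C|\xi|^{-2N}$, a sum over dyadic chord lengths shows that $V[1]=\mathbb E\,|\mu_g|^2$ is finite. It also shows that, if $0\le\theta\le1$ and $\theta=1$ for $|\xi|\ge2r$,

$$V[\theta^2]=\mathbb E\,|\mu_g|^2-O(r^{2N-2}). \tag{6.2}$$

Consider Lorentzian windows with $\gamma=\epsilon/\hbar\to0$ at an arbitrary rate. Such a window may contain no level at all, so we average over its position. Put $\hat A=\chi(\hat H)\,\delta_\epsilon(E+\hbar s-\hat H)$, and let $\langle\cdot\rangle$ denote the mean over $s\in[0,1]$. The second window is treated in the same way, independently.

The function $2\pi\gamma\int_0^1\delta_\gamma(s-e)^2ds$ is bounded by one and is $O(e^{-4})$ at infinity. It tends to the indicator of $[0,1]$, uniformly away from the endpoints. By (c),

$$\langle{\rm tr}\;\hat A^2\hat c\rangle=n\,[\bar c+o(1)],\qquad n=\frac{\Omega}{2\pi\epsilon\,(2\pi\hbar)^N}. \tag{6.3}$$

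Next let $\hat A_t=e^{it(E+\hbar s-\hat H)/\hbar}\hat A$, so that ${\rm tr}\,\hat A\hat a(t)\hat A\hat b={\rm tr}\,\hat A_t^\dagger\hat a\hat A_t\hat b$. We have $\int_0^1(s-e)^2\delta_\gamma(s-e)^2ds\le C\gamma/(1+e^2)$. Together with the bound on the number of levels, this gives

$$\langle\|\hat A_t-\hat A\|^2\rangle\le Ct^2\gamma^2n .$$

Hence, for fixed $\tau$, replacing $a$ by its time average $a_\tau=\tau^{-1}\int_0^\tau a\circ\phi_t\,dt$ changes $\langle{\rm tr}\,\hat A\hat a\hat A\hat b\rangle$ by $o(n)$. The Cauchy–Schwarz inequality and (6.3) give

$$\limsup_{\hbar\to0}\;n^{-1}\big|\langle{\rm tr}\;\hat A(\hat a_\tau-\bar a)\hat A\hat b\rangle\big|\le C\left(\int|a_\tau-\bar a|^2d\lambda\right)^{1/2}.$$

The right side vanishes as $\tau\to\infty$, by the ergodic theorem. Applying (6.3) to the remaining term $\bar a\,\langle{\rm tr}\,\hat A^2\hat b\rangle$, we obtain the averaged form of (3.7), with $\nu=\lambda\otimes\lambda/\Omega^2$.

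The same measure describes individual eigenstates. For $\hat A=|k\rangle\langle k|$, the trace in (3.7) is simply $\langle k|\hat a|k\rangle\langle k|\hat b|k\rangle$, and $n=1$. Call a sequence of eigenstates *equidistributed* if $E_k\to E$ and $\langle k|\hat a|k\rangle\to\bar a$ for all $a\in C_c^\infty$. By the quantum ergodicity theorem [19], this holds uniformly on a subset of the states with $|E_k-E|\le\hbar$ whose relative size tends to one.

For equidistributed eigenstates $|k\rangle$ of $\hat H$ and $|l\rangle$ of $\hat H'$, define

$$p(g)=\frac{|\langle k|\hat U_g|l\rangle|^2}{(2\pi\hbar)^N},\qquad\bar p(g)=\frac{|\mu_g|}{\Omega\Omega'} .$$

Then (3.8) gives $\mathbb E\,(p^\theta)^2\to V[\theta^2]/(\Omega\Omega')^2$. The function $\bar p$ is the local mean of $p$. Indeed, for smooth $\varphi$, the average $\mathbb E\,\varphi p$ is the integral of the Wigner functions $W_k(x)W_l(z)$ against the smooth function $\int(w\varphi)(L,x-Lz)\,dL$. Equidistribution therefore gives $\mathbb E\,\varphi p\to\mathbb E\,\varphi\bar p$.

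These limits also constrain the unfiltered probability. Choose a filter $\theta_1$ that equals one near the support of $\theta$. The rapid decay of $\check w$, used as in (3.5), shows that

$$\mathbb E\,(p-p^{\theta_1})\,p^\theta\to0,\qquad\mathbb E\,\varphi\,p^\theta\to0 .$$

Applying (3.8) to the filters $\theta_1\pm\theta$ then gives $\mathbb E\,p\,p^\theta\to V[\theta]/(\Omega\Omega')^2$. Expanding the inequality $\mathbb E\,(p-\varphi-p^\theta)^2\ge0$, we find

$$\liminf_{\hbar\to0}\,\mathbb E\,p^2\ge\mathbb E\,(2\varphi\bar p-\varphi^2)+\frac{V[2\theta-\theta^2]}{(\Omega\Omega')^2}.$$

As $\varphi\to\bar p$ in mean square and $\theta$ increases to one, each term on the right tends to $\mathbb E\,\bar p^2$. This completes the proof of the second main result.

**Result 3.** *Let both flows be ergodic. For Lorentzian windows of any widths $\epsilon,\epsilon'=o(\hbar)$, with no lower bound,*

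$$4\pi^2\epsilon\epsilon'\,\Omega\Omega'\,\big\langle\mathbb E\,(P^\theta)^2\big\rangle\to V[\theta^2]. \tag{6.4}$$

*For every pair of equidistributed eigenstates, and hence for almost all pairs of levels within $\hbar$ of $E$ and $E'$,*

$$\mathbb E\,(p^\theta)^2\to\frac{V[\theta^2]}{(\Omega\Omega')^2},\qquad\liminf_{\hbar\to0}\,\mathbb E\,p^2\ge2\,\mathbb E\,\bar p^2 . \tag{6.5}$$

*For the filters in (6.2), the first limit in (6.5) equals $\mathbb E\,\bar p^2-O(r^{2N-2})$.*

## 7. Semiclassical scenario at every resolution

The random matrix model takes the amplitudes $\langle k|\hat U_g|l\rangle$ to be independent complex Gaussians. Each probability then has a variance equal to its squared mean. Summing over the two windows, with the mean level densities, gives the variance $|\mu_g|^2/(4\pi^2\epsilon\epsilon'\Omega\Omega')$. These are precisely the values in Result 3 when $r\to0$, although here the states are deterministic and only finitely many parameters of the drive are random.

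The agreement extends to the frequencies of the oscillations. By (6.1), the power spectrum of $P$ under translations is the distribution of the chord between two independent points of the section. This is the form taken by the intensity spectrum of a Gaussian random wave.

At widths of order $\hbar$, the oscillations retain the detail of the classical dynamics, and Result 2 resolves them into compound orbits. For analytic Hamiltonians, the divergence of the amplitudes at bifurcations is square integrable over the drive, and the diagonal approximation becomes exact as $\hbar\to0$. The scar disks of **II** are the only places where different orbits can stay in phase as the drive varies. They reinforce selected transitions, but they carry no weight in the mean square. At finer resolution the dynamical detail disappears, and the variance depends only on the two shells and their intersection.

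The limits of these results should be kept in mind. Results 2 and 3 are averages over the drive, and the weight $w$ is fixed as $\hbar\to0$. For $\epsilon=o(\hbar)$ we have determined the variance, but neither an orbit expansion nor the full Porter–Thomas distribution.

The part of the density with very short chords is also left open for Lorentzian windows. Since $\int P\,dv=(2\pi\hbar)^N\,{\rm tr}\hat A\;{\rm tr}\hat B$, it contains the two smoothed level densities, and with them the convergence problem of Gutzwiller's own sum. For individual eigenstates, any limiting excess of the second moment over the Porter–Thomas value must come from these short chords.
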